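\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\bfG{{\mathbf G}}
\newcommand\OO{{\mathbb O}}
\newcommand\FF{{\mathbb F}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\fg{{\mathfrak g}}
\newcommand\bg{{\bar{\mathfrak g}}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fo{{\mathfrak o}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fr{{\mathfrak r}}
\newcommand\sB{{\mathsf B}}
\newcommand\sG{{\mathsf G}}
\newcommand\sH{{\mathsf H}}
\newcommand\sL{{\mathsf L}}
\newcommand\sM{{\mathsf M}}
\newcommand\sP{{\mathsf P}}
\newcommand\sT{{\mathsf T}}
\newcommand\sU{{\mathsf U}}
\newcommand\WF{{\mathrm{WF}}}
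\newcommand\ind{\operatorname{ind}}
\newcommand\supp{\operatorname{supp}}

\title{The Rational Wavefront Sets of Unipotent Supercuspidal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a unipotent supercuspidal representation of a simple adjoint $p$-adic group, inner to split. We compute the leading term of the local character expansion of $X$ for every $p$. It comes from one rational nilpotent orbit and has coefficient one, except for an explicit family of representations of odd orthogonal groups over $2$-adic fields, where several orbits appear and we count them. When $p$ is good, the $p$-adic wavefront set of $X$ consists of this one orbit.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bfG$ be a simple adjoint group, inner to split, over a finite extension $k$ of $\QQ_p$, and let $X$ be an irreducible smooth representation of $G=\bfG(k)$. By the theorem of Howe and Harish-Chandra \cite{HC}, the character of $X$ has an expansion
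\begin{equation}\label{eq:lce}
\Theta_X(\exp\xi)=\sum_{\OO}c_{\OO}(X)\,\hat\mu_{\OO}(\xi)
\end{equation}
for small regular $\xi$ in the Lie algebra $\fg$ of $G$. The sum runs over the nilpotent $G$-orbits in $\fg^*$, which we call \emph{rational} orbits. Among those with $c_\OO(X)\ne0$, the ones that are maximal for the $p$-adic closure order form the \emph{wavefront set} $\WF(X)$. Extending scalars to $\bar k$ before taking maxima gives the \emph{geometric wavefront set}. The latter forgets which rational forms appear and with what coefficients. It can also forget members of $\WF(X)$ altogether, since a maximal rational orbit need not lie in a maximal geometric one \cite{Ts}.

Suppose that $X$ is supercuspidal and unipotent in the sense of Lusztig \cite{Lu95}, and let $\OO^\vee_X$ be the nilpotent orbit in its Langlands parameter. For $p$ sufficiently large, Ciubotaru, Mason-Brown and Okada \cite{CMBO} proved that the geometric wavefront set of $X$ is the Spaltenstein dual $d(\OO_X^\vee)$. They also computed a refinement of it over the maximal unramified extension of $k$. Their formulas were extended in \cite{CMBO2} to unipotent representations of real infinitesimal character; see \cite{AGS,CK} for other depth-zero supercuspidal representations. The restriction on $p$ in these results comes from the test functions of Barbasch and Moy \cite{BM}, which have to be supported where \eqref{eq:lce} is valid.

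In this article we work over $k$ itself and allow every $p$. We prove in Theorem \ref{thm:main} that, with one family of exceptions, there is an explicit rational orbit $\OO_X\subset d(\OO^\vee_X)$ such that
\begin{equation}\label{eq:leading}
\Theta_X\circ\exp=\hat\mu_{\OO_X}+\big(\text{terms from the boundary of }d(\OO^\vee_X)\big).
\end{equation}
Measures are normalized as in \cite{MW}, so the corresponding generalized Whittaker model has multiplicity one. If $p$ is good for $\bfG$ (so for every odd $p$ in classical types, and every $p\ge7$ in general), we prove moreover that
\begin{equation}\label{eq:wf}
\WF(X)=\{\OO_X\}.
\end{equation}

The exceptions to \eqref{eq:leading} occur for $p=2$ and $\bfG$ of type $B$, when $X$ is induced from a vertex of type $D_{a^2}\times B_{b(b+1)}$ with $a\ge b+2$. The leading term is then a sum over exactly
\[\big(2^{[k:\QQ_2]+1}-1\big)^{a-b-1}\]
rational orbits, each with coefficient one. For instance, three orbits appear for $SO(9,\QQ_2)$, against one for $SO(9,\QQ_p)$ with $p$ odd.

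The orbit $\OO_X$ sees more of the Langlands parameter than its nilpotent part. In types $G_2$, $F_4$, $E_8$, the rational forms of $d(\OO_X^\vee)$ correspond to \'etale algebras of degree $3$, $4$, $5$. There $\OO_X$ is the unramified algebra whose Frobenius is that of the parameter (Corollary \ref{cor:etale}).

For large $p$, formula \eqref{eq:leading} can be assembled from \cite{BM} and the work of Kawanaka \cite{Ka86,Ka87} and Lusztig \cite{Lu92} on finite groups. We use that work, and the theorem of \cite{CMBO}, as input. Rational orbits have been studied by descent for $p$-adic classical groups in \cite{JLLMZ} and for finite classical groups in \cite{Wa}, and through branching rules for dyadic $SL(2)$ in \cite{KN}. Our finite group computations are close in spirit to the study of generalized Gelfand--Graev representations in bad characteristic by Geck \cite{Ge} and Dong--Yang \cite{DY}.

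In place of test functions we compute generalized Whittaker quotients by Mackey's formula. The leading term is governed by the longest cocharacter $\mu$ for which the inducing cuspidal representation has a vector fixed by all root subgroups of $\mu$-degree greater than $2$. The dimensions of these fixed spaces turn out to be independent of the characteristic, as functions of the size of the residue field. One question remains open: for bad $p$, we do not exclude further members of $\WF(X)$ in the boundary of $d(\OO_X^\vee)$.

\section{Preliminaries}

Let $\fo$ be the ring of integers of $k$, with maximal ideal $\fp=\varpi\fo$ and residue field $\FF_q$. Let $K$ be the maximal unramified extension of $k$, and write $F$ for Frobenius maps. Fix a character $\chi$ of $k$ which is trivial on $\fp$ but not on $\fo$.

Let $\bfG$ be as in the introduction. Fix a maximal $k$-torus $\mathbf T$ which splits over $K$ and contains a maximal $k$-split torus. Equip $E=(X_*(\mathbf T)\otimes\RR)^F$ with the inner product $(\ ,\ )$ given by the Killing form. For $\mu\in E$, we write $\fg(\mu,i)$ for the subspace of $\mu$-degree $i$, and likewise for other Lie algebras. We regard $\fg(\mu,i)^*$ as a subspace of $\fg^*$.

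\subsection{The Bruhat--Tits building}

Let $\mathcal A$ be the apartment determined by $\mathbf T$ in the building of $G$, and let $y\in\mathcal A$ be a vertex. Write $G_y$ for its stabilizer, and $G_{y,s}$, $\fg_{y,s}$ for the Moy--Prasad filtrations. Then $G_{y,0}/G_{y,0+}=\sH^F$ for a connected reductive group $\sH$ over $\FF_q$ with anisotropic center. The reduction $\sT$ of $\mathbf T$ lies in an $F$-stable Borel subgroup $\sB$ of $\sH$. Let $W$ be the Weyl group of $\sH$.

A Chevalley basis identifies
\[\bg=\bigoplus_{s\in\RR/\ZZ}\fg(K)_{y,s}/\fg(K)_{y,s+}\]
with the Lie algebra of the adjoint group $\sG$ over $\overline\FF_q$ of the same type as $\bfG$. The group $\sH$ is a subgroup of maximal rank of $\sG$, and its Lie algebra $\fh$ is the summand $s=0$.

We say that $f\in\fg^*$ is \emph{integral at $y$} if $f(\fg_{y,0+})\subset\fp$. It then has a reduction $v\in(\fh^*)^F$, and we call $f$ a \emph{lift} of $v$. Extend $v$ by zero on the other summands of $\bg$. Let $\fr_v\subset\bg$ be the radical of the form $\omega_v(\xi,\eta)=v([\xi,\eta])$, and let $\supp(v)$ be the set of roots on whose root spaces $v$ is nonzero. We write $L_\mu$ and $\sL_\mu$ for the centralizers of $\mu\in E$ in $G$ and $\sH$.

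\begin{lemma}\label{lem:hensel}
Let $f,f'\in\fg(\lambda,2)^*$ be lifts of the same element $v$. Let $\Xi$ be an $F$-stable set of roots of $\lambda$-degree $2$ such that $\fr_v\cap\bigoplus_{\alpha\in\Xi}\bg_\alpha=0$. Then some $(L_\lambda\cap G_{y,0+})$-conjugate of $f$ agrees with $f'$ on the root spaces of $\Xi$.
\end{lemma}
\begin{proof}
Let $s>0$. An element of $L_\lambda\cap G_{y,s}$ with image $\xi\in\bg$ changes $f$ at level $s$ by $\pm\omega_v(\xi,\cdot)$, and does not change it at lower levels. By hypothesis, every functional on $\bigoplus_{\alpha\in\Xi}\bg_\alpha$ has the form $\omega_v(\xi,\cdot)$ with $\xi\in\bg(\lambda,0)$, compatibly with levels and with $F$. So we can correct $f$ level by level, and the process converges.
\end{proof}

\subsection{Nilpotent orbits}\label{sec:nil}

In characteristic zero or very good characteristic, we identify a Lie algebra with its dual. We call $\lambda$ a \emph{Dynkin cocharacter} of a nilpotent functional $f$ if $-\lambda$ is associated to $f$ in the sense of \cite[\S5]{Ja}. The functionals with Dynkin cocharacter $\lambda$ form the open orbit of the centralizer of $\lambda$ on $\fg(\lambda,2)^*$, and their centralizers in the Lie algebra lie in $\lambda$-degrees $\le0$. We use two further facts.
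\begin{itemize}
\item[(N1)] A rational functional of $\mu$-degree $2$ has a rational Dynkin cocharacter commuting with $\mu$. Indeed, each maximal torus in the stabilizer of its line contains exactly one Dynkin cocharacter; see \cite{Mc}.
\item[(N2)] In very good characteristic for $\sG$, a Dynkin cocharacter of $v\in\fh^*$ in $\sH$ is also one in $\sG$ \cite{FR}.
\end{itemize}

\subsection{Wavefront sets}

For a cocharacter $\lambda$, let $N^1\supset N$ be the subgroups of $G$ with Lie algebras $\fg(\lambda,\ge1)$ and $\fg(\lambda,\ge2)$. Each $f\in\fg(\lambda,2)^*$ defines a character $\psi_f=\chi\circ f\circ\log$ of $N$. The group $N^1$ acts on the twisted coinvariants $X_{N,\psi_f}$. If $\lambda$ is a Dynkin cocharacter of $f$, then $N^1$ has a unique irreducible representation on which $N$ acts by $\psi_f$. Let $w_f(X)$ be its multiplicity in $X_{N,\psi_f}$. The following is due to M\oe glin and Waldspurger \cite[I.16, I.17]{MW}, and to Varma \cite{Va} for $p=2$.

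\begin{theorem}\label{thm:MW}
If $w_f(X)\ne0$, then $f$ lies in the closure of a member of $\WF(X)$. If $Gf\in\WF(X)$, then $w_f(X)=c_{Gf}(X)$; in particular $w_f(X)$ is finite and nonzero.
\end{theorem}

\subsection{Unipotent supercuspidal representations}\label{sec:unip}

From now on $X$ is unipotent and supercuspidal. By \cite{Lu95,Mo}, $X=\ind_{G_y}^G\tilde\sigma$ for a vertex $y$, where $\tilde\sigma$ extends a cuspidal unipotent representation $\sigma$ of $\sH^F$. The possible pairs $(y,\sigma)$ and the orbits $\OO_X^\vee$ do not depend on $k$; they are listed in \cite[\S5]{CMBO}. If $\bfG$ has type $A$, it is anisotropic and everything below is trivial. If $\bfG$ is exceptional, then $\sH=\sG$, except that $\sH$ has type ${}^3\!D_4$ or ${}^2\!E_6$ for the non-split forms of $E_6$ or $E_7$. If $\bfG$ has type $B$, then $\sH$ has absolute type $D_{a^2}\times B_{b(b+1)}$. We say that $X$ is \emph{dyadic} if we are in this last case with $p=2$ and $a\ge b+2$.

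For each prime $q'$, the same combinatorial data define a group $G'$ over $\QQ_{q'}$, a finite group $\sH'^F$, and representations $\sigma'$ and $X'$. For large $q'$, the Kawanaka wavefront set $\OO_\sigma$ of $\sigma'$ does not depend on $q'$ (see Table \ref{ta:cusp}). Let $\lambda_\sigma\in E$ be a Dynkin cocharacter of it. We need the following part of \cite[\S3]{CMBO}.

\begin{theorem}\label{thm:CMBO}
The orbit $d(\OO_X^\vee)$ has Dynkin cocharacter $\lambda_\sigma$. For large $q'$ it is the geometric wavefront set of $X'$.
\end{theorem}

For $\mu\in E$, let $\sU_\mu\supset\sU_\mu^+$ be generated by the root subgroups of $\sH$ with $\langle\alpha,\mu\rangle\ge2$, resp.\ $\langle\alpha,\mu\rangle>2$. Put $V_\mu=\fh(\mu,2)^*$. Since $\sU_\mu/\sU_\mu^+\cong\fh(\mu,2)$, each $v\in V_\mu^F$ defines a character of $\sU_\mu^F$. Let $m(\mu,v)$ be its multiplicity in $\sigma$, and say that $v$ \emph{occurs} if $m(\mu,v)\ne0$. Set
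\[D(\sigma)=\{\mu\in E\mid \text{some }v\in V_\mu^F\text{ occurs}\}=\{\mu\in E\mid\sigma\text{ has a nonzero }(\sU^+_\mu)^F\text{-fixed vector}\}.\]

\begin{lemma}\label{lem:stable}
The set $D(\sigma)$ is compact. Let $\mu\in D(\sigma)$ have maximal length and let $v\in V_\mu^F$ occur. If $0\ne\nu\in E$ satisfies $\langle\alpha,\nu\rangle\le0$ for all $\alpha\in\supp(v)$, then $(\mu,\nu)<0$.
\end{lemma}
\begin{proof}
The set is closed because $\sU^+_{\mu'}\supset\sU^+_\mu$ for $\mu'$ near $\mu$. If $\mu$ is dominant and $\langle\alpha,\mu\rangle>2$ for a simple root $\alpha$, then $\sU_\mu^+$ contains the unipotent radical of a proper $F$-stable parabolic subgroup. So cuspidality bounds $D(\sigma)$.

For small $\epsilon>0$, the group $\sU^+_{\mu+\epsilon\nu}$ is generated by $\sU_\mu^+$ and the root subgroups with $\langle\alpha,\mu\rangle=2$ and $\langle\alpha,\nu\rangle>0$. The character $v$ is trivial on it, so $\mu+\epsilon\nu\in D(\sigma)$. This vector would be longer than $\mu$ if $(\mu,\nu)\ge0$.
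\end{proof}

We now apply Mackey's formula. Write $X=\bigoplus_{z\in Gy}X_z$, where $X_{gy}=g\tilde\sigma$. Let $\lambda\in E$ be a cocharacter and $f\in\fg(\lambda,2)^*$. The building $L_\lambda\mathcal A$ of $L_\lambda$ is a fundamental domain for $N^1$. Hence
\begin{equation}\label{eq:mackey}
X_{N,\psi_f}=\bigoplus_{z\in Y_f}\ind_{N(N^1\cap G_z)}^{N^1}W_z,
\end{equation}
where $W_z$ is the $\psi_f$-eigenspace of $N\cap G_z$ in $X_z$, and $Y_f$ is the set of $z\in Gy\cap L_\lambda\mathcal A$ with $W_z\ne0$. We have $y\in Y_f$ if and only if $f$ is integral at $y$ and its reduction $v$ occurs, and then $\dim W_y=m(\lambda,v)$. Given any $z\in Y_f$, we can conjugate $(z,\lambda,f)$ by $G$ so that $z=y$ and $\lambda$ remains in $E$.

\section{Main result}

\begin{prop}\label{prop:main}
Let $p$ be arbitrary, and put $d_\sigma=\frac12\dim\fh(\lambda_\sigma,1)$.
\begin{enumerate}
\item For all large primes $q'$ we have $D(\sigma)\subset D(\sigma')$. The elements of maximal length in $D(\sigma)$ are the $W^F$-conjugates of $\lambda_\sigma$.
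\item The elements $v\in V_{\lambda_\sigma}^F$ which occur form one $\sL_{\lambda_\sigma}^F$-orbit, and they have $m(\lambda_\sigma,v)=q^{d_\sigma}$.
\item For these elements, $\fr_v\cap\bg(\lambda_\sigma,1)=0$. Unless $X$ is dyadic, also $\fr_v\cap\bg(\lambda_\sigma,2)=0$.
\end{enumerate}
\end{prop}

Part (1) is proved in Section \ref{sec:finite}, and parts (2) and (3) in Section \ref{sec:proof}. Fix an element $v_\sigma$ of the orbit in (2); it is identified explicitly in Section \ref{sec:proof}. Let $\mathcal S_X$ be the set of $G$-orbits of the lifts of $v_\sigma$ in $\fg(\lambda_\sigma,2)^*$.

\begin{theorem}\label{thm:main}
Let $\bfG$ be a simple adjoint group, inner to split, over any finite extension $k$ of $\QQ_p$. Let $X$ be an irreducible unipotent supercuspidal representation of $\bfG(k)$.
\begin{enumerate}
\item Every rational orbit $\OO$ with $c_\OO(X)\ne0$ lies in the Zariski closure of $d(\OO_X^\vee)$.
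\item The orbits in $\mathcal S_X$ lie in $d(\OO_X^\vee)$ and have $c_\OO(X)=1$. All other rational orbits in $d(\OO^\vee_X)$ have $c_\OO(X)=0$.
\item If $X$ is not dyadic, then $\mathcal S_X$ consists of one orbit $\OO_X$. If $X$ is dyadic, then $\mathcal S_X$ has exactly $(2^{[k:\QQ_2]+1}-1)^{a-b-1}$ elements.
\item If $p$ is good for $\bfG$, then $\WF(X)=\{\OO_X\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Gf\in\WF(X)$, with Dynkin cocharacter $\lambda$. By Theorem \ref{thm:MW} and \eqref{eq:mackey} we may assume that $y\in Y_f$. Then $\lambda\in D(\sigma)\subset D(\sigma')$ for large $q'$, so some $v'$ of $\lambda$-degree $2$ occurs in $\sigma'$. The lifts of $v'$ form an open subset of $\fg'(\lambda,2)^*$, so one of them, $f'$, has Dynkin cocharacter $\lambda$. By \eqref{eq:mackey}, $w_{f'}(X')\ne0$. Theorems \ref{thm:MW} and \ref{thm:CMBO} show that the geometric orbit with Dynkin cocharacter $\lambda$ lies in the closure of $d(\OO_X^\vee)$.

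(2) Let $\lambda$ be conjugate to $\lambda_\sigma$ over $\bar k$, and let $f\in\fg(\lambda,2)^*$ be arbitrary. We claim that $|Y_f|\le1$. Suppose that $z$ and $z+\nu$ are distinct points of $Y_f$, written in a common apartment of $L_\lambda$. Since $f$ is integral at $z+\nu$, every root $\alpha$ in the support of its reduction at $z$ has $\langle\alpha,\nu\rangle\le0$. By Proposition \ref{prop:main}(1), Lemma \ref{lem:stable} applies and gives $(\lambda,\nu)<0$. Exchanging the two points gives $(\lambda,-\nu)<0$, a contradiction.

Now let $\lambda=\lambda_\sigma$ and let $f$ be a lift of $v_\sigma$. Then $Y_f=\{y\}$, so the centralizer of $f$ in $L_\lambda$ fixes $y$ and is compact. If $\lambda'$ is a Dynkin cocharacter of $f$ as in (N1), then $\lambda'-\lambda$ fixes $f$, so $\lambda'=\lambda$. Thus $f\in d(\OO_X^\vee)$.

Put $\Lambda=\fg(\lambda,1)\cap\fg_{y,0}$ and $\Lambda^+=\fg(\lambda,1)\cap\fg_{y,0+}$. By Proposition \ref{prop:main}(3), $\Lambda^+$ is the dual lattice of $\Lambda$ for the pairing $\chi(f[\ ,\ ])$. By Proposition \ref{prop:main}(2), $\dim W_y=[\Lambda:\Lambda^+]^{1/2}$. So $W_y$ is irreducible, and \eqref{eq:mackey} is a lattice model of the Heisenberg representation. Hence $w_f(X)=1$.

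Conversely, let $f\in d(\OO_X^\vee)$ be rational with $w_f(X)\ne0$. We may assume that $y\in Y_f$. By Proposition \ref{prop:main}(1),(2) we may further assume that $\lambda=\lambda_\sigma$ and that $f$ lifts $v_\sigma$. Finally, (1) and Theorem \ref{thm:MW} show that $c_{Gf}(X)=w_f(X)$ for every rational $f\in d(\OO^\vee_X)$.

(3) If $X$ is not dyadic, all lifts of $v_\sigma$ are conjugate by Proposition \ref{prop:main}(3) and Lemma \ref{lem:hensel}. The dyadic case is treated in Section \ref{sec:dyadic}.

(4) We may exclude type $A$, so $p$ is very good. Let $Gf\in\WF(X)$, with Dynkin cocharacter $\lambda$. By Theorem \ref{thm:MW}, $Y_f$ is finite and nonempty. We may assume that $y\in Y_f$. Let $v$ be the reduction of $f$.

We claim that no nonzero cocharacter $\nu\in E$ both fixes $v$ and satisfies
\begin{equation}\label{eq:nu}
\fr_v\cap\bg(\lambda,2)\cap\bg(\nu,>0)=0.
\end{equation}
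Suppose that $\nu$ does. Apply Lemma \ref{lem:hensel}, taking for $f'$ the $\nu$-invariant component of $f$. We may then assume that $f$ vanishes on $\fg(\nu,>0)$. Now $\nu(\varpi^n)f$ is a lift of $v$ for every $n\ge0$. So all the vertices $\nu(\varpi^{-n})y$ lie in $Y_f$, a contradiction.

By (N1), after conjugating by $L_\lambda\cap G_{y,0}$, the element $v$ has a Dynkin cocharacter $\lambda'\in E$. By (N2), $\fr_v\subset\bg(\lambda',\le0)$. So $\nu=\lambda'-\lambda$ fixes $v$ and satisfies \eqref{eq:nu}, whence $\lambda'=\lambda$. But then \eqref{eq:nu} holds for every $\nu$, so the reductive centralizer of $v$ in $\sH$ contains no nontrivial split torus. As reductive groups over $\FF_q$ are quasi-split, its identity component is a torus. By (L2) in Section \ref{sec:large}, the orbit of $v$ contains $\OO_\sigma$ in its closure. The geometric orbit of $f$ is the saturation of the orbit of $v$, since the two have the same Dynkin cocharacter. So it contains $d(\OO_X^\vee)$ in its closure, and we conclude by (1)--(3).
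\end{proof}

\begin{cor}\label{cor:etale}
Let $\bfG$ have type $G_2$, $F_4$ or $E_8$, let $n=3$, $4$ or $5$ respectively, and let $p$ be arbitrary. Let $\sigma$ have Lusztig label $(x,\rho)$, with $x\in S_n$. Then $\OO_X$ corresponds to the unramified \'etale $k$-algebra of degree $n$ with Frobenius $x$. Two unipotent supercuspidal representations have the same orbit $\OO_X$ if and only if they lie in the same $L$-packet.
\end{cor}
\begin{proof}
We show in Section \ref{sec:exc} that $v_\sigma$ defines an \'etale $\FF_q$-scheme with Frobenius $x$. A lift of $v_\sigma$ therefore defines an \'etale $\fo$-scheme with the same Frobenius. The orbit $\OO^\vee_X$ depends only on $\bfG$. The centralizer of the corresponding $SL(2)$ is $S_n$, and the parameter of $X$ sends Frobenius to $x$ \cite{Mo,Re}.
\end{proof}

\section{Unipotent cuspidal representations of finite reductive groups}\label{sec:finite}

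The function $m(\mu,v)$ is unchanged on passing to the adjoint quotient of $\sH$, and it is multiplicative over simple factors. In this section $\sH$ is adjoint.

\subsection{Independence of the characteristic}

Write $F=F_0\tau$, with $F_0$ split and $\tau$ a pinned automorphism. Let $I$ be a $\tau$-stable upper ideal in the poset of positive roots, and let $\sU_I$ be the corresponding normal unipotent subgroup of $\sB$.

\begin{lemma}\label{lem:poly}
The dimension of the $\sU_I^F$-fixed subspace of $\sigma$ is the value at $q$ of a Laurent polynomial which depends only on the root datum, on $\tau$, on $I$ and on the label of $\sigma$.
\end{lemma}

The first step of the proof is a version for groups, in any characteristic, of a theorem of Precup and Sommers \cite{PS}.

\begin{proof}
For $w\in W$, let $R_w$ be the unipotent Deligne--Lusztig character and $Q_w$ its Green function. For every $q$, the value $Q_w(u)$ is the trace of $Fw$ on the cohomology of the Springer fibre of $u$; see \cite{Lu90} and \cite[II, Theorem 5.5]{Sh}.

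\emph{Step 1: the character of $\sH^F$ on $\sH^F/\sU_I^F$ is a combination of the $Q_w$.} It is proportional to the trace function of the direct image $\mathcal K_I$ of $\overline\QQ_\ell$ under $\sH\times^\sB\sU_I\to\sH$. This complex is semisimple by the decomposition theorem. We must show that each simple summand $\mathcal P$ occurs in the Springer sheaf.

The ring $\mathrm{Ext}^*_\sT(\mathcal K_I,\mathcal K_I)$ is the equivariant Borel--Moore homology of the fibre product of $\sH\times^\sB\sU_I$ with itself over $\sH$. The Bruhat decomposition paves this variety by $\sT$-stable affine spaces, so the ring is free over $H_\sT^*(\mathrm{pt})$. Hence the identity of $\mathcal P$ is not torsion. Since $1$ is the only unipotent element fixed by $\sT$, the localization theorem shows that $\mathcal P$ has nonzero stalk at $1$.

By \cite{Lu84b}, $\mathcal P$ is a summand of a complex induced from a cuspidal pair on a Levi subgroup. Cuspidal pairs are clean in every characteristic \cite{Lu12}. So the stalk of the induced complex at $1$ vanishes unless the Levi subgroup is a torus, as required.

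Green functions are uniform, so Step 1 allows us to replace $\sigma$ by its uniform projection. The dimension in question is therefore
\[\frac{q^{-|I|}}{|W|}\sum_{w\in W}\langle\sigma,R_w\rangle\sum_{u\in\sU_I^F}Q_w(u).\]
The numbers $\langle\sigma,R_w\rangle$ depend only on the label of $\sigma$ \cite[Theorem 4.23]{Lu84a}.

\emph{Step 2: the inner sum is a polynomial in $q$ independent of $p$.} Let $Y_I$ be the preimage of $\sU_I$ in the Springer resolution. The Bruhat decomposition paves it by affine spaces over $\ZZ$. So the inner sum is $\sum_iq^i\operatorname{tr}(\tau w,H_c^{2i}(Y_I))$, and it suffices to compare these traces with those in characteristic zero.

Let $\mathcal K$ be the Springer sheaf over the Witt vectors of $\overline\FF_p$. Its endomorphism ring is the top relative Borel--Moore homology of the Steinberg variety, which is paved by affine spaces over the base. Hence restriction to either geometric fibre is an isomorphism on endomorphism rings. On each fibre this ring is $\overline\QQ_\ell[W]$ \cite{Lu84b}. The two identifications agree, because both give the usual faithful action of $W$ on the stalk $H^*(\sH/\sB)$ at $1$. Thus $W$ acts on $\mathcal K$, compatibly with both fibres. So $W$ and $\tau$ act on the relative cohomology sheaves of $Y_I$, which are constant.
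\end{proof}

\subsection{Large characteristic}\label{sec:large}

Table \ref{ta:cusp} lists the orbits $\OO_\sigma$ for $\sH$ absolutely simple (see \cite[\S4]{CMBO}), their component groups $A$, and polynomials $z_\sigma$. The leading coefficient $n_\sigma$ of $z_\sigma$ is the denominator of the degree polynomial of $\sigma$ \cite[\S13]{Ca}. The sign for ${}^3\!D_4$ depends on $\sigma$; we will not need to specify it.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}\hline
$\sH$&$\OO_\sigma$&$A$&$z_\sigma(q)$\\\hline\hline
${}^2\!A_{r(r+1)/2-1}$&$(1,2,\dots,r)$&$1$&$(q+1)^{r-1}$\\
$B_{r(r+1)}$&$(1,1,3,3,\dots,2r-1,2r-1,2r+1)$&$(\ZZ/2)^r$&$2^r(q+1)^r$\\
$C_{r(r+1)}$&$(2,2,4,4,\dots,2r,2r)$&$(\ZZ/2)^r$&$2^r(q+1)^r$\\
$D_{r^2}$, ${}^2\!D_{r^2}$&$(1,1,3,3,\dots,2r-1,2r-1)$&$(\ZZ/2)^{r-1}$&$2^{r-1}(q+1)^r$\\
${}^3\!D_4$&$(1,1,3,3)$&$\ZZ/2$&$2(q^2\pm q+1)$\\\hline
$E_7$&$A_4+A_1$&$\ZZ/2$&$2(q+1)^2$\\
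$E_6$&$D_4(a_1)$&$S_3$&$3(q^2+q+1)$\\
${}^2\!E_6$, $\sigma={}^2\!E_6[1]$&$D_4(a_1)$&$S_3$&$6(q+1)^2$\\
${}^2\!E_6$, $\sigma={}^2\!E_6[\theta^{\pm1}]$&$D_4(a_1)$&$S_3$&$3(q^2-q+1)$\\
$G_2$, $F_4$, $E_8$, $\sigma=(x,\rho)$&$G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$&$S_3,S_4,S_5$&$|Z_A(x)|$\\\hline
\end{tabular}
\caption{Cuspidal unipotent representations}\label{ta:cusp}
\end{table}

Let $q'$ be a large prime. If $v$ has Dynkin cocharacter $\lambda$, then $m(\lambda,v)=q'^{\,\dim\fh(\lambda,1)/2}\langle\sigma',\Gamma_v\rangle$, where $\Gamma_v$ is the generalized Gelfand--Graev representation. We use the following known facts.
\begin{itemize}
\item[(L1)] We have $\langle\sigma',\Gamma_v\rangle=0$ if the orbit of $v$ has dimension greater than $\dim\OO_\sigma$. Summing over the rational orbits in $\OO_\sigma$, we have $\sum_v\langle\sigma',\Gamma_v\rangle/|A(v)^F|=1/n_\sigma$. See \cite[\S11]{Lu92} and \cite[\S15]{Ta}.
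\item[(L2)] In good characteristic, $\OO_\sigma$ is the smallest orbit whose connected reductive centralizer is a torus. Compare \cite{GM}; this is also read off from \cite[\S13.1, \S13.4]{Ca}.
\item[(L3)] In types $G_2$, $F_4$, $E_8$, the rational orbits in $\OO_\sigma$ are indexed by the conjugacy classes of $A$. If $\sigma=(x,\rho)$, then $\langle\sigma',\Gamma_v\rangle$ is $\dim\rho=1$ on the class of $x$, and $0$ on the other classes \cite{Ka86,Ka87}.
\end{itemize}

Let $\mu\in D(\sigma')$ have maximal length and let $v\in V^F_\mu$ occur in $\sigma'$. Lemma \ref{lem:stable}, applied to $\pm\nu$ and to the $\sL_\mu^F$-conjugates of $v$, shows that no nontrivial split torus of $\sL_\mu$ fixes $v$. By (N1), $\mu$ is therefore a Dynkin cocharacter of $v$, and the connected reductive centralizer of $v$ is an anisotropic torus. By (L1) and (L2), $v\in\OO_\sigma$. So $\mu$ is $W^F$-conjugate to $\lambda_\sigma$.

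Next, suppose that $\sH$ is absolutely simple. We claim that for infinitely many $q'$ exactly one rational orbit in $\OO_\sigma$ occurs, that it has $\langle\sigma',\Gamma_v\rangle=1$, and that its reductive centralizer has order $z_\sigma(q')$. For $G_2$, $F_4$, $E_8$ this is (L3). In the other types, except ${}^3\!D_4$ and ${}^2\!E_6$, only one rational orbit has anisotropic centralizer. It has $|A(v)^F|=n_\sigma$, and the claim follows from (L1).

For ${}^3\!D_4$ there are two such orbits, both with $|A(v)^F|=2$, and (L1) again suffices. For ${}^2\!E_6$ there are two, with $|A(v)^F|=6$ and $3$, and (L1) settles ${}^2\!E_6[1]$. For ${}^2\!E_6[\theta^{\pm1}]$, take $q'\equiv-1\pmod 7$. Then $\sigma'$ has $7$-defect zero, so its multiplicity on the orbit with centralizer of order $6(q'+1)^2$ is divisible by $7$. By (L1) that multiplicity is zero, and the claim follows.

\subsection{Arbitrary characteristic}\label{sec:any}

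Write $\lambda=\lambda_\sigma$, $\sL=\sL_\lambda$, $V=V_\lambda$ and $m(v)=m(\lambda,v)$, and let $\sL_v$ be the stabilizer of $v$. The sum $\sum_vm(v)$ is the dimension of the $(\sU_\lambda^+)^F$-fixed subspace of $\sigma$. For $\sH$ absolutely simple, Lemma \ref{lem:poly} and the claim just proved therefore give, for every $q$,
\begin{equation}\label{eq:mass}
\sum_{v\in V^F/\sL^F}\frac{m(v)}{|\sL_v^F|}=\frac{q^{d_\sigma}}{z_\sigma(q)}.
\end{equation}
In particular $\lambda_\sigma\in D(\sigma)$, for any $\sH$. There are only finitely many subgroups $\sU_\mu^+$, so Lemma \ref{lem:poly} also gives $D(\sigma)\subset D(\sigma')$ for all large $q'$. Together with Section \ref{sec:large}, this proves Proposition \ref{prop:main}(1).

\begin{lemma}\label{lem:open}
If $v\in V^F$ occurs, then $\sL v$ is open in $V$ and $\sL_v^\circ$ is an anisotropic torus.
\end{lemma}
\begin{proof}
Let $\sL^\perp$ be generated by the derived group of $\sL$ and the cocharacters of $\sT$ orthogonal to $\lambda$. By Lemma \ref{lem:stable}, $v\ne0$, and there is no nontrivial rational cocharacter $\nu$ of $\sL^\perp$ for which $\lim_{t\to0}\nu(t)v$ exists. By Kempf's theorem \cite{Ke}, $\sL^\perp v$ is closed. So its stabilizer is reductive \cite{Ri}. It is also anisotropic, hence its identity component is a torus $\mathsf C$. Some homogeneous $\sL^\perp$-invariant of positive degree is nonzero at $v$, and this gives $\sL_v^\circ=\mathsf C$.

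Conjugate over $\overline\FF_q$ so that $\mathsf C\subset\sT$, and lift $v$ to characteristic zero without changing its support. The lift is semistable for $\sL^\perp$, since the null cone is closed over $\ZZ$ \cite{Se}. In characteristic zero the semistable vectors form the open $\sL$-orbit. The lift is fixed by a torus of dimension $\dim\mathsf C$, so $\dim\mathsf C\le\dim\sL-\dim V$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

It remains to prove (2) and (3). We keep the notation of Section \ref{sec:any}. We prove (2) for $\sH$ adjoint and absolutely simple, and return to the reductive quotient in Section \ref{sec:end}.

\subsection{Classical groups}\label{sec:classical}

Let $\sG$ be any simple adjoint group over $\overline\FF_q$, and let $\sM\supset\sT$ be a Levi subgroup. Let $\lambda$ be the sum of the positive coroots of $\sM$, and let $v_0$ be a functional supported exactly on the simple root spaces of $\sM$. We say that $(\sG,\sM)$ is \emph{nondegenerate in degree $i$} if $\fr_{v_0}\cap\bg(\lambda,i)=0$.

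\begin{lemma}\label{lem:path}
The pair $(\sG,\sM)$ is nondegenerate in degrees $1$ and $2$ in the following cases.
\begin{enumerate}
\item $\sG$ has type $A$, $C$ or $D$, and $\sM$ is of the form $\prod GL(n_j)$, up to the center.
\item $\sG=SO(2n+1)$ and $\sM=\prod GL(n_j)\times SO(2b+1)$ with all $n_j$ odd, provided that $p\ne2$ or that all $n_j\le2b+1$. (Degree $1$ is empty here, with or without the proviso.)
\item $(\sG,\sM)$ has type $(E_6,A_2)$ or $(E_7,A_4+A_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\omega_{v_0}$ pairs opposite weight spaces of the torus $Z(\sM)$. In the zero weight space, degree $1$ is empty. Degree $2$ is nondegenerate there, because the simple roots of $\sM$ are part of a basis of $X^*(\sT)$.

Now fix a nonzero weight and $i\in\{1,2\}$. In a Chevalley basis, $\omega_{v_0}$ pairs a root $\alpha$ of this weight and of degree $i$ with a root $\beta$ of the opposite weight and of degree $2-i$. The entry is the structure constant $N_{\alpha,\beta}$ if $\alpha+\beta$ is a simple root of $\sM$, and is zero otherwise. There are at least as many $\beta$'s as $\alpha$'s, and we need this matrix to have maximal rank.

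Write $J_n$ for a standard module of dimension $n$, or its dual. In (1) and (2), the weight space has the shape $J_n\otimes J_m$, $\Lambda^2J_n$ or $S^2J_n$. In each case the bipartite graph of nonzero entries is a path. So it suffices to match every $\alpha$ to a neighbour using entries which are units.

All entries are $\pm1$, except when $\alpha$ and $\beta$ are short and $\alpha+\beta$ is long. This happens only in (2), in $J_{n_j}\otimes J_{2b+1}$, for an edge where $\alpha+\beta$ is a simple root of $GL(n_j)$; the entry is then $\pm2$. If $n_j\le 2b+1$, the edges for which $\alpha+\beta$ is a simple root of $SO(2b+1)$ already match every $\alpha$.

In (3), the weight spaces have the same shapes, apart from $\Lambda^2J_5\otimes J_2$ in $E_7$. That space has only odd degrees. Let $e$ be the principal nilpotent operator on $\Lambda^2J_5$. Eliminating the $J_2$ factor, the determinant in degree $1$ is, up to sign, that of $e^2$ from degree $-2$ to degree $2$. The matrix of this map is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
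\end{proof}

Nondegeneracy in degree $1$ is an instance of the property of special orbits conjectured in \cite{Ge} and proved in \cite{DY}.

Let $\sH$ be of classical type, or of type ${}^3\!D_4$. Then $\OO_\sigma$ is principal in a Levi subgroup $\sM$, and Lemma \ref{lem:path} applies to $(\sH,\sM)$. Choose $\sM$ and its positive roots so that $\lambda=\lambda_\sigma$. Nondegeneracy in degree $2$ shows that $\sL v_0$ is open. So by Lemma \ref{lem:open}, every occurring $v$ is $\sL$-conjugate to $v_0$. Nondegeneracy in degree $1$ shows that the $v$-eigenspace is a module for a finite Heisenberg group. Hence $q^{d_\sigma}$ divides $m(v)$.

By dimension, $\sL_{v_0}^\circ=Z(\sM)$. Since $\sL\cap\sM=\sT$, the component group of $\sL_{v_0}$ embeds in $N_\sH(\sM)/\sM$. The blocks of $\sM$ have distinct sizes, so this last group acts on $Z(\sM)$ by sign changes and has order $|A|$. Frobenius acts on $X_*(\sL_v^\circ)$ through an element of $W\tau$ which normalizes the roots of $\sM$, and it has no nonzero fixed vector.

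Outside type ${}^3\!D_4$, this element must act by $-1$. Thus $|\sL_v^F|\le z_\sigma(q)$, and each nonzero term on the left of \eqref{eq:mass} is at least as large as the right side. So there is exactly one such term, and it has $m(v)=q^{d_\sigma}$. It is the rational form of $v_0$ with anisotropic stabilizer.

In type ${}^3\!D_4$, the element acts with order $3$ or $6$, so $|\sL_v^F|$ divides $2(q^2+q+1)$ or $2(q^2-q+1)$. Then \eqref{eq:mass} takes the form
\[\frac{n_+}{q^2+q+1}+\frac{n_-}{q^2-q+1}=\frac1{q^2\pm q+1},\]
where each occurring orbit contributes a positive multiple of $m(v)$ to one of the integers $n_+,n_-$. The two denominators are coprime, so $n_\pm=1$ and $n_\mp=0$.

\subsection{Exceptional groups}\label{sec:exc}

\paragraph{$E_7$.} The argument of Section \ref{sec:classical} applies unchanged. Here $\sM$ has type $A_4+A_1$, and $N_\sH(\sM)/\sM=\{\pm1\}$.

\paragraph{$G_2$, $F_4$, $E_6$, $E_8$.} In these types $\lambda$ is twice a fundamental coweight, and $d_\sigma=0$. The $\sL$-module $\fh(\lambda,2)$ is generated by a long root vector and is a Weyl module. Its dual $V$ is therefore, in every characteristic, the space shown below. To $v\in V$ we attach a projective scheme $Z_v$.
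\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$\sH$&$V$&$Z_v$&$n$\\\hline\hline
$G_2$&binary cubic forms&zeros in $\mathbb P^1$&$3$\\
$E_6$&pairs of $3\times3$ matrices&zeros of the determinant in $\mathbb P^1$&$3$\\
$F_4$&pairs of ternary quadratic forms&common zeros in $\mathbb P^2$&$4$\\
$E_8$&quadruples of alternating $5\times5$ matrices&locus of rank $\le2$ in $\mathbb P^3$&$5$\\\hline
\end{tabular}
\end{center}
The open orbit is the set where $Z_v$ is \'etale of degree $n$. In types $G_2$, $F_4$, $E_8$, its quotient by $\sL$ is, over $\ZZ$, the stack of \'etale covers of degree $n$; see \cite{WY,Bh} and \cite[\S3]{LVW}. So the stabilizer is the constant group $S_n$. In type $E_6$, diagonalizing the pencil shows that the stabilizer is a smooth extension of $S_3$ by a two-dimensional torus. In all four cases the orbit map is smooth, which gives (3) when $\sH=\sG$.

The rational orbits in the open orbit are classified by the class $c$ of Frobenius acting on $Z_v$. Let $m_c$ be the value of $m$ on the orbit of class $c$. By Lemma \ref{lem:open}, nothing else occurs. Let $x$ be the class which occurs for $\sigma'$ in Section \ref{sec:large}. Its stabilizer has order $z_\sigma(q)$, so by \eqref{eq:mass} it suffices to show that $m_c=0$ for $c\ne x$.

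Let $\phi_j(c)$ be the number of $j$-element subsets of $Z_v$ which are stable under $c$. We claim that
\begin{equation}\label{eq:mean}
\sum_{v}m(v)\phi_j(v)=\phi_j(x)\sum_vm(v)
\end{equation}
for $j=1$, and also for $j=2$ in types $F_4$ and $E_8$.

Indeed, $\phi_j(v)=|\{g\in(\sL/\sP)^F\mid v\in gV_j\}|$ for a standard parabolic subgroup $\sP$ of $\sL$ and a $\sP$-stable sum of weight spaces $V_j\subset V$, both defined over $\ZZ$. For $j=1$, we count points of $Z_v$, together with the kernel and cokernel of the matrix there in type $E_6$, or its two-dimensional support in type $E_8$. For $j=2$ in type $F_4$, we count pairs consisting of a conic in the pencil and a line contained in it. For $j=2$ in type $E_8$, we count pairs consisting of a line in $\mathbb P^3$ and a four-dimensional subspace supporting all the matrices on that line. In both cases these pairs correspond to the secant lines of $Z_v$.

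The left side of \eqref{eq:mean} is thus $|(\sL/\sP)^F|$ times the dimension of the $\sU_I^F$-fixed subspace of $\sigma$, where $\sU_I/\sU_\lambda^+$ is the annihilator of $V_j$. By Lemma \ref{lem:poly}, \eqref{eq:mean} is a polynomial identity in $q$. It holds for infinitely many $q'$, so the claim follows.

If $\phi_1(x)$ is $0$ or $3$ and $n=3$, then \eqref{eq:mean} forces $c=x$. This settles $E_6$, ${}^2\!E_6$, and $G_2$ except for $\sigma=G_2[-1]$.

For $F_4$ and $E_8$, equation \eqref{eq:mass} reads $\sum_cm_c|c|=|x|$, where $|c|$ is the size of the class. We have the following values.
\[
\begin{array}{c|ccccc}
S_4&1^4&2^2&21^2&4&31\\\hline
|c|&1&3&6&6&8\\
\phi_1&4&0&2&0&1\\
\phi_2&6&2&2&0&0
\end{array}
\qquad
\begin{array}{c|ccccccc}
S_5&1^5&21^3&2^21&31^2&32&5&41\\\hline
|c|&1&10&15&20&20&24&30\\
\phi_1&5&3&1&2&0&0&1\\
\phi_2&10&4&2&1&1&0&0
\end{array}
\]
A class larger than $x$ cannot occur. A class $c\ne x$ of the same size as $x$ would occur alone. This contradicts \eqref{eq:mean}, since $(\phi_1,\phi_2)$ separates classes. A class smaller than $x$ has $\phi_2(c)\ge\phi_2(x)$, so by \eqref{eq:mean} it can occur only if $\phi_2(c)=\phi_2(x)$. There is at most one such class, and it has $\phi_1(c)\ne\phi_1(x)$. So it does not occur either.

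\paragraph{$G_2[-1]$.} Here $x=21$. Equations \eqref{eq:mass} and \eqref{eq:mean} leave two possibilities for $(m_{1^3},m_{21},m_3)$, namely $(0,1,0)$ and $(1,0,1)$. Suppose that the second holds. Then the virtual character $\delta=G_2[1]+G_2[\theta]-G_2[-1]$ has all multiplicities $m(v)$ equal to zero. So $\delta$ sums to zero on each coset of $(\sU_\lambda^+)^F$ in $\sU_\lambda^F$.

The subregular unipotent class is the Richardson class of the parabolic subgroup with radical $\sU_\lambda$. Each of its elements lies in a unique conjugate of $\sU_\lambda$ (see \cite{CP}). So each rational subregular element is $\sH^F$-conjugate to a noncentral element $u$ of $\sU_\lambda^F$. The coset $u(\sU_\lambda^+)^F$ is one conjugacy class of $\sU_\lambda^F$. Hence $\delta$ vanishes on the subregular class.

On the other hand, in every characteristic the almost character $R_{(1,\epsilon)}$ is supported on that class. It is a multiple of the characteristic function of the cuspidal character sheaf there \cite{Sh}; for $p=2,3$ see also the tables in \cite{EY,En}. By the Fourier matrix of $S_3$, we have $\langle\delta,R_{(1,\epsilon)}\rangle=\frac16+\frac13+\frac12\ne0$, a contradiction.

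\subsection{Non-hyperspecial vertices}\label{sec:end}

Now let $\sH\subset\sG$ be the reductive quotient at $y$, and let $v$ occur. We have shown that the occurring elements form one orbit under the rational points of $\sL/Z(\sH)$. The torus $\sL_v^\circ$ is the center of a Levi subgroup $\sM$ of the adjoint group $\sG$, and it contains $Z(\sH)$. By Lang's theorem, the occurring elements form one $\sL^F$-orbit. This proves (2).

For (3), suppose that $\bfG$ is classical or is a non-split form of $E_6$. Then $v$ is $\sL$-conjugate to $v_0$ for a pair $(\sG,\sM)$ as in Lemma \ref{lem:path}. In type $B$, the $n_j$ are $1,3,\dots,2a-1$ and $1,3,\dots,2b-1$. So the proviso in that lemma fails exactly when $X$ is dyadic.

There remains the non-split form of $E_7$. Here $\sH$ has type $E_6$, $\sM$ has type $D_4$, and degree $1$ is empty. Each nonzero weight space of $Z(\sM)$ in $\bg$ is either trivial for the derived group of $\sM$, or one of its three eight-dimensional modules. All three of these occur for $E_6$. Nondegeneracy on the zero weight space depends only on the adjoint group of $\sM$, since $Z(\sM)$ is smooth. So nondegeneracy in degree $2$ follows from the case of $E_6$. This completes the proof of Proposition \ref{prop:main}.\qed

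\section{Odd orthogonal groups over $2$-adic fields}\label{sec:dyadic}

Let $X$ be dyadic, and put $\lambda=\lambda_\sigma$. To finish the proof of Theorem \ref{thm:main}, we must classify the lifts $f$ of $v_\sigma$.

Write $G=SO(\mathcal E,Q)$, and let $B(u,w)=Q(u+w)-Q(u)-Q(w)$. Call a quadratic lattice \emph{unimodular} if its bilinear form is perfect; such a lattice is determined by its reduction. After scaling $Q$ and choosing $\varpi$, the space $\mathcal E$ is spanned by a $\lambda$-graded lattice $\Lambda'\perp\Lambda''\perp\fo e_0$ with the following properties. The lattice $\Lambda'$ has rank $2a^2$, the forms $Q|_{\Lambda'}$ and $\varpi^{-1}Q|_{\Lambda''}$ are unimodular, $e_0$ has degree $0$, and $Q(e_0)=\varpi$. Giving $\Lambda'$ level $0$, and $\Lambda''\oplus\fo e_0$ level $\frac12$, induces the Moy--Prasad filtration on the root spaces of $\fg=\Lambda^2\mathcal E$.

Write $f(u\wedge w)=B(Tu,w)$, so that $T$ lowers degrees by $2$. The rational orbit of $f$ is determined by, and determines, the isometry classes of the forms
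\[Q_i=Q\circ T^i\quad\text{on }\mathcal E(2i),\qquad 0\le i\le a-1.\]
The operator $T$ embeds $Q_{i+1}$ in $Q_i$. The orthogonal complement is anisotropic, because the centralizer of $f$ in $L_\lambda$ is compact. For $i<b$ this complement has dimension $4$, so it is the quaternion norm form. By Witt cancellation, the classes of $Q_0,\dots,Q_b$ do not depend on $f$.

Let $b<i\le a-1$, so that $\mathcal E(2i)$ is spanned by $\Lambda'(2i)$. Integrality of $f$ means that $T$ does not decrease levels, except that its $e_0$-component may have a denominator $2$, coming from $B(e_0,e_0)=2\varpi$. Splitting off the $e_0$-component of $T^i$ gives
\begin{equation}\label{eq:forms}
Q_i=Q_i^\sharp+\tfrac{\varpi}{4}\,\ell_i^2 .
\end{equation}
Here $\ell_i$ is an integral linear form on $\Lambda'(2i)$, and $Q_i^\sharp$ is an integral quadratic form whose reduction is determined by $v_\sigma$. Since $v_\sigma$ is geometrically conjugate to $v_0$, the form $Q_i^\sharp$ is unimodular. The operator $T$ embeds $(Q^\sharp_{i+1},\ell_{i+1})$ in $(Q_i^\sharp,\ell_i)$. The orthogonal complement is a unimodular plane, and its reduction is anisotropic by Lemma \ref{lem:open}. The values of such a plane are $0$ and all elements of $\fo$ of even valuation.

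By \eqref{eq:forms}, $Q_i$ is a hyperplane in the space $Q_i^\sharp\perp\langle\varpi\rangle$, whose class does not depend on $f$. So the class of $Q_i$ is determined by its discriminant. Let $u_i\in\Lambda'(2i)$ represent $\ell_i$ under the bilinear form of $Q_i^\sharp$. Then
\[\delta_i:=\det Q_i/\det Q_i^\sharp=1+\varpi Q_i^\sharp(u_i).\]
Put $\delta_a=1$. As $Tu_{i+1}$ is the orthogonal projection of $u_i$, the difference $\delta_i-\delta_{i+1}$ is $\varpi$ times a value of the complementary plane. Hence
\begin{equation}\label{eq:delta}
\delta_i/\delta_{i+1}=1+t_i,\qquad\text{where }t_i=0\text{ or }t_i\text{ has odd positive valuation.}
\end{equation}
Thus the orbit of $f$ is classified by the square classes of the $a-b-1$ units $1+t_i$.

All choices of the $t_i$ in \eqref{eq:delta} are realized. Start with a lift $T_0$ which preserves the spans of $\Lambda'$ and of $\Lambda''\oplus\fo e_0$. If $b=0$, we may add to it any integral multiple $\ell(u)e_0/2$ on $\Lambda'(2)$, together with the adjoint term. If $b>0$, let $w$ generate $\Lambda''(2b)$, and add $\ell(u)w$ on $\Lambda'(2b+2)$, together with the adjoint term. Since $v_\sigma$ is geometrically conjugate to $v_0$, the $e_0$-component of $T_0^bw$ is a unit times $e_0/2$. So $4Q(T_0^bw)$ is a uniformizer. In both cases we obtain $Q_{b+1}=Q\circ T_0^{b+1}+\frac{\varpi'}4\ell^2$, with $\varpi'$ a fixed uniformizer and $\ell$ an arbitrary integral linear form. The computation above, with $\varpi'$ in place of $\varpi$, then produces every sequence $(t_i)$.

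By the theory of the quadratic defect \cite[\S63A]{OM}, the units in \eqref{eq:delta} represent every class of $\fo^\times/(\fo^\times)^2$, except the class which defines the unramified quadratic extension. This group has order $2^{[k:\QQ_2]+1}$. Therefore
\[|\mathcal S_X|=\big(2^{[k:\QQ_2]+1}-1\big)^{a-b-1},\]
and the proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
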